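\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sh}{^{\sharp}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Mori conic bundles with one non-Gorenstein point]
{On Mori conic bundles with one non-Gorenstein point over a smooth
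surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's theorem on Mori conic bundles
$X\to S$ with smooth base, irreducible central fiber and one
non-Gorenstein point. Either $|-K_X|$ has a Du Val member not
containing the fiber, or the point is of type IIB or IC and $|-2K_X|$
has a member not containing the fiber. Vanishing theorems reduce the
problem to counting monomials of three given orders.
\end{abstract}

\maketitle

\section*{Introduction}
This note gives a simpler proof of the main theorem of Prokhorov's
paper \cite{Pr}, which concerns the following contractions.

\begin{definition}
A \emph{Mori conic bundle} is a proper morphism
$f\colon (X,C)\to(S,o)$ from the germ of a terminal complex threefold
along a compact reduced curve to a normal surface germ, such that
$C=f^{-1}(o)_{\mathrm{red}}$, $f_*\OOO_X=\OOO_S$ and $-K_X$ is
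$f$-ample.
\end{definition}

The theorem was motivated by a form of Reid's general elephant
conjecture, of interest for small $n$.

\begin{conjecture}\label{conj}
If $F\in|-nK_X|$ is general, then $K_X+\frac1nF$ is log terminal.
\end{conjecture}

Suppose that $S$ is smooth, $C\simeq\PP^1$, and $X$ has exactly one
non-Gorenstein point $P$, of index $m$. By \cite[Theorem 3.1]{Pr}, a
general member of $|-K_X|$ does not contain $C$ and is Du Val at $P$,
with nine possible families of exceptions. For these the theorem gives
local equations, a member of $|-2K_X|$ or $|-3K_X|$ not containing
$C$, and a bound on the number of other singular points. The proof is
a long case analysis of the invariants $w_P$ and $i_P$ of \cite{M88}.

Mori and Prokhorov later showed that only two of the families, IIB and
IC, can occur \cite[(1.3)]{MP1}. This is part of a broader
classification, which uses the higher invariants, the local
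classification of curves and the deformation arguments of \cite{M88}.
They also proved Conjecture~\ref{conj} for $n=1$ and irreducible $C$
\cite{MP3}, and showed that an IC point is the only singular point of
$X$ and has index $5$ \cite{MP1}, \cite{MP14}.

Theorem~\ref{main} below is the theorem of \cite{Pr} with the seven
superfluous families removed. Its statement is thus known, and our
contribution is the proof. We first apply vanishing to the sheaves
$\OOO_X(-nK_X)$ and find that every integer $\ge m-1$ is the order of
a function along the preimage of $C$ in the canonical cover of
$(X,P)$. This nearly determines the orders of the coordinates. Three
cases remain, and one inequality is used for all of them. No
classification of curves through terminal points and no deformation of
$X$ is needed.

Several ingredients are borrowed, although we prove them here.
Lemma~\ref{degree} is a case of \cite[Lemma 1.1]{Pr}, and its proof is
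close to that of \cite[Lemma 2.8]{MP1}. Lemma~\ref{quot} is a form of
\cite[Theorem 4.4]{MP1}. The monomial coordinates, the filtration of
$\omega_X$ and the Jacobian computation in Section~2 come from
\cite[\S2]{M88}.

\section{Preliminary results}
Throughout, $f\colon(X,C\simeq\PP^1)\to(S,o)$ is a Mori conic bundle,
$S$ is smooth, and $P$ is the only non-Gorenstein point of $X$. Its
index is $m>1$. We shrink $S$ freely. In particular, $X\setminus C$ is
smooth and all scheme fibers $X_s$ are curves.

\subsection{}\label{term}
We use the classification of three-dimensional terminal singularities
\cite{M85}, \cite[(3.2), (6.1)]{R}. Those of index one are isolated
hypersurface singularities. The canonical cover
$(X\sh,P\sh)\to(X,P)$ is the quotient by an action of $\ZZ_m$ which is
free outside $P\sh$. There is an equivariant embedding
$X\sh=\{\phi=0\}\subset\CC^4$ of one of the following kinds, where $a$
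and $b$ are prime to $m$.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item \emph{Main series:}
$\wt(x_1,\dots,x_4;\phi)\equiv(a,-a,b,0;0)\bmod m$, and
$\phi=x_1x_2+\psi(x_3,x_4)$ if $m\ge5$. A smooth $X\sh$ is included by
taking $\phi=x_1x_2+x_4$.
\item \emph{Type $cAx/4$:} $m=4$,
$\wt(x_1,\dots,x_4;\phi)\equiv(-b,b,b,2;2)\bmod 4$, and
$\phi=x_1^2+x_2^2+\psi(x_3,x_4)$ with $\psi\in(x_3,x_4)^2$.
\end{enumerate}
Moreover, a general member of the local system $|-K_{(X,P)}|$ is Du
Val \cite[(6.4)]{R}.

\subsection{}\label{van}
By the Kawamata--Viehweg theorem, $R^1f_*\OOO_X(D)=0$ for every
$\QQ$-Cartier Weil divisor $D$ such that $D-K_X$ is $f$-ample
(\cite[Theorem 1-2-5]{KMM}; for analytic spaces see
\cite[Theorem 5.2]{F}). Thus
\begin{equation}\label{KV}
R^1f_*\OOO_X(-nK_X)=0\qquad\text{for } n\ge0.
\end{equation}
The functor $R^1f_*$ is right exact, because the fibers are curves.
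The morphism $f$ is flat, because $X$ is Cohen--Macaulay and $S$ is
smooth. The general fiber is $\PP^1$, so for every $s$ we get
\[
H^1(\OOO_{X_s})=0,\qquad H^0(\OOO_{X_s})=\CC,\qquad (-K_X\cdot X_s)=2.
\]
By \eqref{KV} with $n=0$ and the exponential sequence, a line bundle
of degree zero on all components of a fiber is trivial near that
fiber.

\begin{lemma}\label{degree}
The fiber $X_o$ has multiplicity $2m$ along $C$, and
$(-K_X\cdot C)=1/m$.
\end{lemma}

\begin{proof}
Let $\ell$ be the multiplicity, so that $(-K_X\cdot C)=2/\ell$. Since
$mK_X$ is Cartier, $\ell$ divides $2m$. A two-dimensional disc
transversal to $C$ at a general point is a Cartier divisor $H$ on $X$
with $(H\cdot X_s)=\ell$. Put
\[
D=H+\lfloor\ell/2\rfloor K_X,\qquad V_n=f_*\OOO_X(nD).
\]
Since $C$ has codimension two, sections of $V_n$ extend uniquely
across $o$. So if $V_n$ is locally free outside $o$, then it is
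reflexive, and hence free on the smooth surface germ $S$.

Suppose that $\ell$ is odd. Then $(D\cdot X_s)=1$ and $D$ is
$f$-ample. For $s\ne o$ the Cohen--Macaulay curve $X_s$ carries an
ample line bundle of degree one, so it is integral, and
$X_s\simeq\PP^1$. Hence $V_1$ is free of rank two, and the maps
$\Sym^nV_1\to V_n$ are isomorphisms outside $o$, and so everywhere.
Then $X\simeq\PP^1\times S$, which is absurd.

Thus $\ell$ is even and $(D\cdot C)=0$. By \ref{van} we have
$mD\sim0$, and by \ref{van} again $\OOO_X(D)$ is trivial near each
$X_s$ with $s\ne o$. So $V_1$ is free of rank one and its generator
has no zeros on $X\setminus C$. Therefore $D\sim0$, the divisor
$(\ell/2)K_X$ is Cartier, and $2m$ divides $\ell$.
\end{proof}

\begin{lemma}\label{quot}
Let $\MM$ be a coherent quotient of $\omega_X$, supported on $C$ and
of generic length less than $2m$ along $C$. Then $H^1(\MM)=0$.
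\end{lemma}

\begin{proof}
The curve $Z=X_o$ is cut out by a regular sequence, so it is
Cohen--Macaulay and $\omega_Z\simeq\omega_X\otimes\OOO_Z$. Suppose
that $H^1(\MM)\ne0$. By right exactness and Nakayama's lemma,
\[
H^1(\MM\otimes\OOO_Z)=H^1(\MM)/\mathfrak m_oH^1(\MM)\ne0.
\]
Serre duality gives a nonzero map $\MM\otimes\OOO_Z\to\omega_Z$. Its
composition with the surjection $\omega_Z\to\MM\otimes\OOO_Z$ is a
nonzero element of $\operatorname{End}(\omega_Z)=H^0(\OOO_Z)=\CC$. So
this surjection is injective. But $\omega_Z$ has generic length $2m$,
a contradiction.
\end{proof}

\section{The semigroup $\Gamma$ and the invariant $\tau$}

\subsection{}
Let $C\sh\subset X\sh$ be the reduced preimage of $(C,P)$. Choose a
branch of $C\sh$, and let $r$ be its degree over $C$, a divisor of
$m$. The normalization of this branch has a coordinate $t$ such that
$t^r$ is a coordinate on $(C,P)$. For $g\in\OOO_{X\sh,P\sh}$ let
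$\ord g$ be the order of $g$ in $t$. The finite orders form a
semigroup $\Gamma$.

Let $\Omega$ be a semi-invariant generator of $\omega_{X\sh}$. The
sections of $\OOO_X(-nK_X)$ near $P$ are the invariant expressions
$g\Omega^{-n}$. For $n\in\ZZ$ define a line bundle on $C$ by
\[
\LL_n=\bigl(\OOO_X(-nK_X)\otimes\OOO_C\bigr)/\text{torsion}.
\]

\begin{lemma}\label{semigroup}
The curve $C\sh$ is irreducible. If weights are normalized by
$\wt t\equiv1$, then $\wt\Omega\equiv1\bmod m$. Moreover,
$\LL_{-1}\simeq\OOO_C(-1)$, and $\Gamma$ contains every integer
$\ge m-1$.
\end{lemma}

\begin{proof}
Let $h_n\Omega^{-n}$ generate $\LL_n$ at $P$. The natural map
$\LL_n^{\otimes m}\to\OOO_C(-mnK_X)$ is an isomorphism outside $P$ and
is given by $h_n^m$ at $P$. Its target has degree $n$ by
Lemma~\ref{degree}, so
\begin{equation}\label{deg}
n=m\deg\LL_n+\frac mr\ord h_n .
\end{equation}
For $n=1$ this shows that $m/r$ divides $1$. Hence $r=m$, the curve
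$C\sh$ is irreducible, and
$\wt\Omega\equiv\wt h_1\equiv\ord h_1\equiv1$. Also $m\in\Gamma$,
since the coordinate $t^m$ on $C$ extends to $(X,P)$.

We have $H^1(\LL_n)=0$ for $n\ge0$ by \eqref{KV}, and for $n=-1$ by
Lemma~\ref{quot}. So for $n\ge-1$ we get $\deg\LL_n\ge-1$ and
\[
n+m=\ord h_n+m(\deg\LL_n+1)\in\Gamma .
\]
Finally, $\deg\LL_{-1}<0$ by \eqref{deg}.
\end{proof}

\subsection{}\label{coord}
We take for $\Omega$ the residue of $dx_1\wedge\dots\wedge dx_4/\phi$.
It has weight $b$, so $b\equiv1$ in \ref{term}. Let $a_i$ be the least
positive element of $\Gamma$ congruent to $\wt x_i$ modulo $m$. After
adding to $x_i$ a small multiple of a semi-invariant of order $a_i$,
we have $x_i=t^{a_i}u_i(t^m)$ on $C\sh$, with $u_i(0)\ne0$. We divide
$x_i$ by an invariant unit extending $u_i(t^m)$. In the new
coordinates $C\sh$ is parametrized by
\[
(x_1,x_2,x_3,x_4)=(t^{a_1},t^{a_2},t^{a_3},t^{a_4}).
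\]
In particular, the $a_i$ generate $\Gamma$. The normal form of $\phi$
may be lost, but the following properties survive any equivariant
change of coordinates.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item In the main series with $m\ge5$, either $\phi$ has a nonzero
linear part or its quadratic part has rank at least two.
\item For type $cAx/4$, the series $\phi$ has no linear part, and it
contains $x_1^2$ and a quadratic monomial in $x_2,x_3$.
\end{enumerate}

For a nonzero power series $g$ in the $x_i$, let $\nu(g)$ be the least
order of a monomial occurring in $g$. If $g$ is semi-invariant, then
$\nu(g)\equiv\wt g\bmod m$. If $g$ vanishes on $C\sh$, its terms of
each order must cancel on $C\sh$. Hence:
\begin{equation}\label{two}
\text{if $g|_{C\sh}=0$, then $g$ contains two distinct monomials of
order $\nu(g)$.}
\end{equation}

\subsection{}
Let $I\subset\OOO_X$ and $J\subset\OOO_{X\sh}$ be the ideals of $C$
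and $C\sh$. Let $\FF^k\subset\omega_X$ be the subsheaf which equals
$I^k\omega_X$ outside $P$ and is the invariant part of
$J^k\omega_{X\sh}$ near $P$. The sheaf
$\omega_X/\FF^1=\LL_{-1}\simeq\OOO_C(-1)$ has no cohomology, and
$\omega_X/\FF^k$ has generic length $k(k+1)/2$. So Lemma~\ref{quot}
gives
\begin{equation}\label{Fk}
H^1(\FF^1/\FF^k)=0\qquad\text{if } k(k+1)/2<2m.
\end{equation}
Put $\EE=(\FF^1/\FF^2)/\text{torsion}$. This is a vector bundle of
rank two on $C$, and $H^1(\EE)=0$ by \eqref{Fk} with $k=2$. Let $\tau$
be the length of the torsion of $\FF^1/\FF^2$ on $C\setminus\{P\}$.

A basis of $\EE$ at $P$ has the form $g_1\Omega$, $g_2\Omega$, where
$g_1,g_2$ are power series of weight $-1$ vanishing on $C\sh$.

\begin{proposition}\label{ineq}
The threefold $X$ has at most $\tau$ singular points other than $P$.
For any $g_1,g_2$ as above,
\begin{equation}\label{key}
\nu(\phi)+\nu(g_1)+\nu(g_2)+m\bigl(\tau+h^0(\EE)\bigr)
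\le 3m-3+\sum_{i=1}^4a_i .
\end{equation}
\end{proposition}

\begin{proof}
On $C\setminus\{P\}$ consider the map of line bundles
\begin{gather*}
\alpha\colon{\textstyle\bigwedge^2}\EE\otimes\omega_C
\longrightarrow\OOO_C(3K_X),\\
(g\sigma\wedge h\sigma)\otimes dw\longmapsto
(dg\wedge dh\wedge dw)\otimes\sigma^{2},
\end{gather*}
where $g,h\in I$ and $\sigma$ is a local generator of $\omega_X$.

Near a point $Q\ne P$ of $C$, embed $X$ as a hypersurface in $\CC^4$
with coordinates $z_1,z_2,z_3,w$, so that $C$ is the $w$-axis. After a
linear change of the $z_i$ over $\CC\{w\}$, the equation of $X$ is
$w^ez_3$ modulo $(z_1,z_2,z_3)^2$. The point $Q$ is singular exactly
when $e>0$. We have
\[
I/I^2=\OOO_Cz_1\oplus\OOO_Cz_2\oplus(\OOO_C/w^e)z_3,
\]
and along $C$ the form $dz_1\wedge dz_2\wedge dw$ is $w^e$ times a
generator of $\omega_X$. So the numbers $e$ add up to $\tau$. This
proves the first assertion and shows that $\alpha$ has $\tau$ zeros,
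counted with multiplicity.

Near $P$ put $\Delta=\partial(\phi,g_1,g_2)/\partial(x_1,x_2,x_3)$.
Then $dg_1\wedge dg_2\wedge dx_4=\pm\Delta\Omega$, and
$d(t^m)=(m/a_4)t^{m-a_4}dx_4$ on $C\sh$. So $\alpha$ sends the
generator $(g_1\Omega\wedge g_2\Omega)\otimes d(t^m)$ to a nonzero
constant times $t^{m-a_4}\Delta\Omega^3$. Thus $\alpha^{\otimes m}$,
as a meromorphic map to $\OOO_C(3mK_X)$, has order $m-a_4+\ord\Delta$
at $P$. Comparing degrees, we get
\[
-3=m(\deg\EE-2)+m\tau+m-a_4+\ord\Delta .
\]
Here $\deg\EE=h^0(\EE)-2$, because $H^1(\EE)=0$. Since
$\ord(\partial g/\partial x_i)\ge\nu(g)-a_i$ for every $g$, we also
have
\[
\ord\Delta\ge\nu(\phi)+\nu(g_1)+\nu(g_2)-a_1-a_2-a_3.
\]
Together these give \eqref{key}.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $f\colon(X,C\simeq\PP^1)\to(S,o)$ be a Mori conic bundle over a
smooth surface, with exactly one non-Gorenstein point $P$, of index
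$m$. Then a general member of $|-K_X|$ does not contain $C$ and has a
Du Val singularity at $P$, unless one of the following holds.
\begin{itemize}
\item[\textup{(IIB)}] The point $P$ is of type $cAx/4$, and near $P$
\begin{align*}
X&\simeq\{y_1^2-y_4^3+y_2\varphi_1+y_3\varphi_2=0\}/\ZZ_4(3,1,1,2),\\
C&=\{y_2=y_3=y_1^2-y_4^3=0\}/\ZZ_4,
\end{align*}
where $\wt\varphi_1\equiv\wt\varphi_2\equiv1\bmod4$ and
$y_2\varphi_1+y_3\varphi_2\notin(y_1,\dots,y_4)^3$. There are no other
singular points on $X$.
\item[\textup{(IC)}] The index $m$ is odd, $m\ge5$, and near $P$
\[
(X\supset C)\simeq
\bigl(\CC^3\supset\{y_3=y_2^2-y_1^{m-2}=0\}\bigr)/\ZZ_m(2,-2,1).
\]
There is at most one other singular point on $X$.
\end{itemize}
In these two cases a general member of $|-2K_X|$ does not contain $C$.
\end{theorem}

\subsection{}\label{div}
We use the coordinates of \ref{coord}. Let $g$ be a semi-invariant of
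finite order $n>0$. The local divisor $F=\{g=0\}/\ZZ_m$ meets $C$ only
at $P$, so it is closed in $X$ once $S$ is small. We have
$(F\cdot C)=n/m$, and $g\Omega^{-n}$ is invariant. Hence $F+nK_X$ is
Cartier of degree zero on $C$, and $F\in|-nK_X|$ by \ref{van}. Thus a
general member of $|-nK_X|$ does not contain $C$ whenever
$0<n\in\Gamma$.

Suppose that $1\in\Gamma$. Then a general semi-invariant of weight $1$
has order $1$. So a general member of $|-K_{(X,P)}|$, which is Du Val
by \ref{term}, is a member of $|-K_X|$ not containing $C$. Both
properties are open in a linear system, and the first alternative of
the theorem holds.

From now on we assume that $1\notin\Gamma$. Lemma~\ref{semigroup} then
gives
\[
a_3=m+1 .
\]

\begin{lemma}\label{exc}
If $P$ is of type $cAx/4$, then $2\in\Gamma$ and \textup{(IIB)} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{semigroup}, $3,4,5\in\Gamma$. So
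$(a_1,a_2,a_3)=(3,5,5)$, and $4\in\Gamma$ forces $a_4=2$. Put
\[
(y_1,y_2,y_3,y_4)=(x_1,\ x_2-x_1x_4,\ x_3-x_1x_4,\ x_4).
\]
The ideal of $C\sh$ in $\CC^4$ is $(y_1^2-y_4^3,y_2,y_3)$. Hence
$\phi=(y_1^2-y_4^3)\varphi_0+y_2\varphi_1+y_3\varphi_2$, with
$\varphi_0,\varphi_1,\varphi_2$ of weights $0,1,1$. By
\ref{coord}(ii), $\varphi_0$ is a unit and
$y_2\varphi_1+y_3\varphi_2$ has a nonzero quadratic part. Dividing by
$\varphi_0$ gives the required equations.

It remains to show that $\tau=0$. The ideal $J$ is generated by the
regular sequence $y_2,y_3$, so each $J^k/J^{k+1}$ is free over
$\OOO_{C\sh}=\CC\{t^2,t^3\}$. Taking invariants, we see that for
$k=0,1,2$ the sheaf $\FF^k/\FF^{k+1}$ is free at $P$, with respective
bases
\begin{equation}\label{bases}
t^3\Omega;\qquad t^2y_i\Omega;\qquad t^5y_iy_j\Omega
\qquad(2\le i\le j\le3).
\end{equation}
We may thus take $g_1=y_4y_2$ and $g_2=y_4y_3$. Then
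$\nu(g_1)=\nu(g_2)=7$ and $\nu(\phi)=6$, so \eqref{key} reads
$\tau+h^0(\EE)\le1$.

Suppose that $\tau=1$. Then $\EE$ has no cohomology, so
$\EE\simeq\OOO_C(-1)^{\oplus2}$ and $h^0(\FF^1/\FF^2)=1$. Put
$\GG=(\FF^2/\FF^3)/\text{torsion}$. Outside $P$, multiplication gives
a surjection $\Sym^2\EE\to\GG\otimes\LL_{-1}$ of bundles of rank
three, hence an isomorphism. In the bases \eqref{bases} its matrix is
$t^{-4}$ times the identity. Therefore
\[
\OOO_C(-2)^{\oplus3}\simeq\Sym^2\EE\simeq
\GG\otimes\LL_{-1}(P)\simeq\GG ,
\]
and $h^1(\FF^2/\FF^3)=3$. But in the exact sequence
\[
H^0(\FF^1/\FF^2)\longrightarrow H^1(\FF^2/\FF^3)
\longrightarrow H^1(\FF^1/\FF^3)
\]
the first term has dimension one, and the last vanishes by \eqref{Fk},
since $6<8$. This is a contradiction.
\end{proof}

\begin{lemma}\label{mainseries}
If $P$ belongs to the main series, then $2\in\Gamma$ and
\textup{(IC)} holds.
\end{lemma}

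\begin{proof}
By Lemma~\ref{semigroup}, $a_4=m$, both $a_1$ and $a_2$ are less than
$2m$, and there is a monomial of order $m-1$. This monomial involves
neither $x_3$ nor $x_4$. It cannot involve both $x_1$ and $x_2$,
because $m$ divides $a_1+a_2$. Interchanging $x_1$ and $x_2$ if
necessary, we get
\[
a_1\ge2,\qquad m\equiv1\bmod a_1,\qquad a_2\in\{2m-a_1,\ m-a_1\}.
\]

\emph{Case $a_2=2m-a_1$.} The variables $x_2,x_3,x_4$ have orders at
least $m$, and these orders are congruent to $2,2,1$ modulo $a_1$. A
monomial of order less than $2m$ is a power of $x_1$ times at most one
of these variables. It follows that the only monomials of orders
$m-1$, $m$ and $2m-1$ are, respectively,
\[
x_1^{(m-1)/a_1},\qquad x_4,\qquad x_1^{(m-1)/a_1}x_4 .
\]
By \eqref{two}, $\nu(\phi)\ge2m$ and $\nu(g_1),\nu(g_2)\ge3m-1$. Now
\eqref{key} gives $8m-2\le7m-2$, which is impossible.

\emph{Case $a_2=m-a_1$.} Here $a_2\equiv1\bmod a_1$ and $a_2\ne1$, so
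$a_2>a_1\ge2$. In particular $m\ge5$ and $a_2>m/2$. The only invariant
monomials of degree one or two are $x_4$, $x_4^2$ and $x_1x_2$. By
\ref{coord}(i), $\phi$ contains $x_4$ or $x_1x_2$. These are the only
monomials of order $m$, so $\nu(\phi)=m$ and $\phi$ contains both, by
\eqref{two}. Thus $X\sh$ is smooth with coordinates $x_1,x_2,x_3$, and
we choose $g_1,g_2$ to be series in these three variables. Inequality
\eqref{key} gives
\begin{equation}\label{last}
\nu(g_1)+\nu(g_2)+m\tau\le5m-2 .
\end{equation}

The order of $x_1^ix_2^jx_3^k$ is at least $(j+2k)m/2$ and is
congruent to $j+2k$ modulo $a_1$. If this order is $m-1$, then
$j+2k\le1$ and $j+2k\equiv0\bmod a_1$, so $j=k=0$ and the monomial is
unique. By \eqref{two}, $\nu(g_1),\nu(g_2)\ge2m-1$. Now \eqref{last}
shows that $\tau\le1$ and that one of $\nu(g_1),\nu(g_2)$ equals
$2m-1$.

By \eqref{two} there are two monomials $x_1^ix_2^jx_3^k$ of order
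$2m-1$. Both satisfy $j+2k\le3$ and $j+2k\equiv1\bmod a_1$, and at
most one has $j+2k=1$. Hence $a_1=2$. So $m$ is odd,
$(a_1,a_2,a_3)=(2,m-2,m+1)$, and the coordinates
\[
(y_1,y_2,y_3)=\bigl(x_1,\ x_2,\ x_3-x_1^{(m+1)/2}\bigr)
\]
give the equations in (IC). Since $\tau\le1$, there is at most one
other singular point.
\end{proof}

Theorem~\ref{main} follows from \ref{div} and Lemmas \ref{exc} and
\ref{mainseries}.\qed

\begin{remark}
In the arXiv version of \cite{Pr}, the absence of other singular
points in case (IIB) is deduced from $i_P=3$. The correct value is
$i_P=2$ \cite[\S4]{MP3}, which leaves room for one more point. This is
why the proof of Lemma~\ref{exc} needs its last paragraph. For earlier
proofs that no such point exists, see \cite[Theorem 6.7]{M88} and
\cite[Theorem 8.6]{MP1}.
\end{remark}

\begin{remark}
The divisors of \ref{div} also give Conjecture~\ref{conj}, with $n=1$
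in the first alternative of the theorem and $n=2$ in the other two.
In case (IC) the surface $\{y_1=0\}\subset X\sh$ is smooth. In case
(IIB) let $g$ be a general linear combination of
$y_4,y_1^2,y_2^2,y_3^2$. By Bertini's theorem $\{g=0\}\subset X\sh$
has an isolated singularity. After eliminating $y_4$, its equation has
quadratic part of rank at least two, so it is Du Val of type $A$. In
all cases $(X,F)$ is therefore purely log terminal, by inversion of
adjunction and descent along the canonical cover
\cite[Theorem 5.50, Proposition 5.20]{KM}.
\end{remark}

\end{document}
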